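# Galactic dynamics without a Solar System quadrupole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadoni and Tuveri obtained the radial acceleration relation of galaxies, for a spherical source, from the Bose–Einstein occupation number of dark-energy excitations. The standard extensions of this law to other geometries predict a Solar System quadrupole that Cassini tracking excludes. We construct an extension to arbitrary mass distributions which does not predict it. The theory follows from an energy functional, keeps Newtonian inertia and has no dimensional constant besides $G$ and $a_0$. We prove that it gives the Bose–Einstein law exactly for every spherical, non-increasing density. For a spherical body in the field of a much larger host, all multipoles of order $\ell\ge2$ vanish, whatever the external field. We also bound the corrections due to a finite host. In the minimal version, the root-mean-square speed of an axisymmetric galaxy with density decreasing in radius and height is within 3.3% of its value in quasilinear MOND. Finally, we show that versions with the same spherical law and zero quadrupole give wide-binary boosts ranging from 1 to about 1.4.

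## 1. Introduction

A force law devised for galaxies also acts on everything that galaxies contain. If the law is nonlinear, the galactic field cannot be removed by passing to a freely falling frame, and it leaves a trace in the internal motion of small systems. Planetary ephemerides can therefore test physics that was meant to operate at kiloparsec distances.

The best-known example is Milgrom's modified Newtonian dynamics (MOND) [1]. Rotation curves show that the Newtonian acceleration $a_B$ of the baryons is supplemented by a term well described by [2]

$$a_{DF}=f(a_B),\qquad f(s)=sN(s),\qquad N(s)=\frac{1}{e^{\sqrt{s/a_0}}-1},\tag{1}$$

with $a_0\simeq1.2\times10^{-10}\,{\rm m\,s^{-2}}$. Cadoni and Tuveri [3] interpreted this term as a dark force, with $N$ the occupation number of bosonic excitations at the de Sitter temperature. Their argument, and its uplift to general relativity, concern a test particle around an isolated spherical source.

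There are two standard ways of extending such a law to other geometries: the aquadratic theory AQUAL [4] and the quasilinear theory QUMOND [5]. In both, a mass $m$ in an external field of direction $\mathbf e$ is surrounded by an anomalous potential [6]

$$\delta\Phi=-\tfrac12Q_2\,x^ix^j\left(e_ie_j-\tfrac13\delta_{ij}\right),\qquad Q_2\propto \frac{a_0}{r_0},\qquad r_0=\sqrt{Gm/a_0}.\tag{2}$$

With Eq. (1) fitted to galaxies, QUMOND gives $Q_2\simeq2.9\times10^{-26}\,{\rm s^{-2}}$ for the Sun [7]. Cassini tracking gives $(3\pm3)\times10^{-27}\,{\rm s^{-2}}$ [8]. After a 2026 reanalysis, the conflict between galaxies and Cassini stands at 3–15σ, depending on the galaxy sample and mass models [9].

The known remedies have a cost. One can screen small systems with a new dimensional constant [10, 11], which gives up the requirement that $a_0$ be the only one [12]. One can also modify inertia instead of gravity [13]. Broader modified-gravity theories containing only $a_0$ exist [11, 14], but to our knowledge none has been shown to remove the quadrupole while retaining Eq. (1).

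Our aim is to construct such a theory. We resolve the Newtonian field into contributions from different length scales, and evaluate $N$ on the sum of their moduli. Two ideas of Milgrom are the closest precedents. He remarked that QUMOND can be generalized with nonlocal functionals of the Newtonian potential, although he developed only local examples [11]. His modified-inertia models add the moduli of the frequency components of a trajectory [13]. We take Eq. (1) as input and postulate the energy functional. The rest is derived.

In Sect. 2 we define the energy and compute the potential. In Sect. 3 we recover Eq. (1) and treat disc galaxies. In Sect. 4 we prove the absence of the quadrupole, discuss wide binaries and compare with observations. Sect. 5 contains our conclusions.

## 2. The dark force for an arbitrary mass distribution

We consider non-negative densities $\rho$ of compact support and total mass $M$, smooth apart from possible point masses. Using the heat kernel $K_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, define

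$$\mathbf v_t=4\pi G\,\nabla K_t*\rho,\qquad \mathbf g_t=\int_t^\infty\mathbf v_\tau\,d\tau,\qquad s_t=\int_t^\infty|\mathbf v_\tau|\,d\tau .\tag{3}$$

The heat equation gives $\nabla\cdot\mathbf g_t=-4\pi G\,K_t*\rho$. Thus $\mathbf g_t$ is the Newtonian field of the matter seen at resolution $\sqrt t$.

At a fixed point $x$, as $t$ decreases from $\infty$ to $0$, the vector $\mathbf g_t$ traces a *path* from zero to $\mathbf a_B(x)$. Its arc length is $s_t$, and we call the total length $S$. Its tangent is $\mathbf n_t=\mathbf v_t/|\mathbf v_t|$, taken to be zero where $\mathbf v_t=0$. By analyticity, the latter happens only on a set of $(x,t)$ of measure zero.

For a point mass $m$ at the origin, put $r=|x|$ and $\xi=r/(2\sqrt t)$. Then $\mathbf n_t=-\hat{\mathbf x}$ and

$$|\mathbf v_t|=\frac{8Gm}{\sqrt\pi\,r^4}\,\xi^5e^{-\xi^2},\qquad s_t=u_t\equiv\frac{Gm}{r^2}\,\mu(\xi),\qquad \mu(\xi)=\frac4{\sqrt\pi}\int_0^\xi z^2e^{-z^2}dz .\tag{4}$$

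Here $\mu$ is bounded above and below by constant multiples of $\min(1,\xi^3)$. By the triangle inequality, any density has $s_t\le CGM/t$ and $S=O(r^{-2})$ at infinity. Throughout, $C$ denotes a constant that may change from line to line.

The Newtonian energy can be written as a sum over scales,

$$E_N=-\frac1{8\pi G}\int a_B^2\,d^3x=-\frac1{4\pi G}\int d^3x\int_0^\infty\mathbf g_t\cdot\mathbf v_t\,dt .$$

QUMOND adds to it the same expression weighted by $N(|\mathbf g_t|)$. We propose instead the **minimal model**, in which *each scale is weighted by the occupation number $N(s_t)$ of the accumulated arc length*.

A slightly larger family can be treated at the same time. Let $\omega(s)$ be smooth and non-increasing, equal to 1 near $s=0$ and to a constant $\kappa\in[0,1]$ for $s\ge a_0$. Put

$$W(s)=\int_0^s\omega(s')\,ds',\qquad \chi=\frac fW,\qquad \mathbf h_t=\int_t^\infty\omega(s_\tau)\,\mathbf v_\tau\,d\tau .\tag{5}$$

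The energy of the dark force is

$$E_{DF}[\rho]=-\frac1{4\pi G}\int\left(w_\rho-w_{M\delta}\right)d^3x,\qquad w=\int_0^\infty\chi(s_t)\,\mathbf h_t\cdot\mathbf v_t\,dt .\tag{6}$$

Subtracting the value $w_{M\delta}$ for a point mass $M$ removes the usual logarithmic divergence of MOND. The minimal model is $\omega\equiv1$, for which $\chi=N$ and $\mathbf h_t=\mathbf g_t$.

The Lagrangian is the ordinary kinetic energy minus $E_N+E_{DF}$. It contains no preferred length, because all values of $t$ are integrated over.

### 2.1 The dark potential

A variation of the path gives

$$\delta s_\tau=\int_\tau^\infty\mathbf n_t\cdot\delta\mathbf v_t\,dt,\qquad \delta\mathbf h_\tau=\int_\tau^\infty\left[\omega(s_t)\,\delta\mathbf v_t+\omega'(s_t)\,\delta s_t\,\mathbf v_t\right]dt .$$

Inserting these in Eq. (6) and exchanging the order of integration, we find

$$\delta w=\int_0^\infty\mathbf P_t\cdot\delta\mathbf v_t\,dt,\qquad \mathbf P_t=\mathbf A_t+J_t\,\mathbf n_t,\tag{7}$$

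where

$$\begin{aligned}\mathbf A_t&=\chi(s_t)\,\mathbf h_t+\omega(s_t)\,\mathbf k_t,\qquad \mathbf k_t=\int_0^t\chi(s_\tau)\,\mathbf v_\tau\,d\tau,\\ J_t&=\int_0^t\left[\chi'(s_\tau)\,\mathbf h_\tau+\omega'(s_\tau)\,\mathbf k_\tau\right]\cdot\mathbf v_\tau\,d\tau .\end{aligned}\tag{8}$$

We need two estimates on these quantities. In all estimates we set $a_0=1$.

The first concerns their size. We have $|\mathbf h_t|\le W(s_t)$ and $|\mathbf v_t|\,dt=-ds_t$. The functions $\chi$ and $W\chi'$ are $O(s^{-1/2})$ at zero and decay faster than any power at infinity. Using also $|\mathbf k_t|\le\int_{s_t}^S\chi\,ds$ and $\int|\omega'|\,ds\le1$, we get

$$|\mathbf A_t|+|J_t|\le C\min\left\{\sqrt S,\ (1+s_t)^{-2}\right\}.\tag{9}$$

This bound is uniform under the replacement of $\chi(s)$ by $\chi(s+\delta)$. Letting $\delta\to0$ shows that Eq. (7) can be integrated along the segment joining any two paths, despite the singularity of $\chi$ at zero.

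The second concerns stability. Suppose two paths satisfy $\int|\mathbf v_\tau-\bar{\mathbf v}_\tau|\,d\tau\le\eta$, and that $\bar s_t\ge s_*>0$. Then $|s_\tau-\bar s_\tau|\le\eta$. Extending $\omega$ by 1 to negative arguments, its monotonicity gives

$$|\mathbf h_\tau-\bar{\mathbf h}_\tau|\le\eta+\int_0^\infty[\omega(s-\eta)-\omega(s+\eta)]\,ds\le3\eta .$$

Each integral in Eq. (8) has the form $\int_0^tX\mathbf v\,d\tau$, and

$$\left|\int_0^t(X\mathbf v-\bar X\bar{\mathbf v})\,d\tau\right|\le\eta\sup_{\tau\le t}|X|+\int_{\bar s_t}^{\bar S}|X-\bar X|\,d\bar s .$$

If $\eta\le s_*/2$, all arguments of $\chi$ for $\tau\le t$ are at least $s_*/2$. For $X=\chi$, rapid decay and the mean value theorem give $|X|\le C(1+\bar s)^{-2}$ and $|X-\bar X|\le C\eta(1+\bar s)^{-2}$. Hence $|\mathbf k_t-\bar{\mathbf k}_t|\le C\eta/(1+\bar s_t)$. The same two inequalities then hold for $X=\chi'\mathbf h+\omega'\mathbf k$, since $\omega'$ has compact support.

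If $\eta>s_*/2$, we apply Eq. (9) to each path, together with $1+\bar s_t\le(1+s_t)(1+\eta)$ and $1+\eta\le C\eta$. In both cases

$$|\mathbf A_t-\bar{\mathbf A}_t|+|J_t-\bar J_t|\le\frac{C\eta}{1+\bar s_t},\tag{10}$$

with $C$ depending only on $s_*$ and $\omega$.

We can now check that Eq. (6) converges. The density $w$ is bounded by $\int_0^\infty f\,ds$. At large $r$ the paths of $\rho$ and $M\delta$ differ by $O(r^{-3})$ in $L^1(dt)$, while $|\mathbf P_t|=O(r^{-1})$. The integrand is therefore $O(r^{-4})$. The position of the reference mass is immaterial, because $w_{M\delta}=O(r^{-3})$ leaves no surface term. Thus $E_{DF}$ is invariant under translations and rotations, and *the dynamics is Galilean invariant and conserves energy, momentum and angular momentum*.

For variations at fixed mass, Eq. (7) gives $\delta E_{DF}=\int\Phi\,\delta\rho\,d^3x$, with the dark potential

$$\Phi(y)=\int_0^\infty\left[F_t(y)-F_t(0)\right]dt,\qquad F_t=\nabla\cdot(K_t*\mathbf P_t).\tag{11}$$

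The integral converges because $|\mathbf P_t|\le C/(1+r)$ implies $|F_t|\le Ct^{-1/2}$ and $|\nabla F_t|\le Ct^{-3/2}$.

This potential also governs composite bodies. Add to $\rho$ a body of mass $m$, move it from $X'$ to $X$, and let its mass and size tend to zero. Along the segment joining the two configurations, Eq. (10) shows that $\mathbf P_t$ tends almost everywhere to that of $\rho$ alone, and Eq. (9) dominates it. The change of $E_{DF}$ is therefore $m[\Phi(X)-\Phi(X')]+o(m)$, however large the internal accelerations of the body.

## 3. Macroscopic effects in isolated galaxies

### 3.1 Spherical systems

Let $\rho$ be spherical and non-increasing, possibly with a central point mass. It is a superposition of concentric uniform balls, so $K_t*\rho$ is strictly decreasing in $r$. The path is then straight, with $\mathbf n_t=\mathbf n=-\hat{\mathbf x}$, $S=a_B$ and $\mathbf h_t=W(s_t)\,\mathbf n$. Equation (8) gives $\mathbf P_t=\Pi(s_t)\,\mathbf n$, where

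$$\Pi(s)=\chi W+\omega k+\int_s^S(\chi'W+\omega'k)\,ds',\qquad k(s)=\int_s^S\chi\,ds' .\tag{12}$$

Since $W'=\omega$ and $k'=-\chi$, the derivative of $\Pi$ vanishes. Hence $\Pi=\chi(S)W(S)=f(a_B)$ at every scale.

For a $t$-independent $\mathbf P$, Eq. (11) says that $-\nabla\Phi$ is the curl-free part of $\mathbf P$. A spherically symmetric field is already curl-free, so

$$-\nabla\Phi=\frac{\mathbf a_B}{e^{\sqrt{a_B/a_0}}-1}.\tag{13}$$

*The law of Cadoni and Tuveri holds exactly, inside and outside the source, for every $\omega$.*

### 3.2 Disc galaxies

In a disc the paths bend, and we must ask how much this changes the rotation speeds. We work in the minimal model, with $\rho$ smooth. Let $\mathcal V=\int\rho\,\mathbf x\cdot\nabla(\Phi_N+\Phi)\,d^3x$ be the virial, which equals $M\langle V^2\rangle$ in a steady state. It is the derivative at $\lambda=1$ of the energy of $\rho_\lambda(x)=\lambda^{-3}\rho(x/\lambda)$.

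The dilation multiplies accelerations by $\lambda^{-2}$ and volumes by $\lambda^3$. In Eq. (6) it therefore replaces $N(s)$ by $\lambda^{-1}N(s/\lambda^2)$, whose derivative at $\lambda=1$ is $-(N+2sN')$. This function is bounded, so the two terms of Eq. (6) can be integrated separately after differentiation.

For the reference mass, $w_{M\delta}=q(GM/r^2)$ with $q'=f$ and $q(0)=0$. Its contribution is

$$\frac1{4\pi G}\int\frac1{r^2}\frac{d}{dr}\left(r^3q\right)d^3x=\tfrac23M\sqrt{GMa_0}.$$

Adding the contributions of $w_\rho$ and $E_N$, we obtain, for any shape,

$$\mathcal V=\tfrac23M\sqrt{GMa_0}+\frac1{4\pi G}\int d^3x\int_0^\infty b(s_t)\,\mathbf g_t\cdot\mathbf v_t\,dt,\qquad b=1+N+2sN' .\tag{14}$$

In the low-acceleration limit only the first term survives, which is the known MOND virial relation [15]. The same derivation gives the QUMOND virial $\mathcal V_Q$, with $b(|\mathbf g_t|)$ in place of $b(s_t)$.

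Now let $\rho=\rho(R,|z|)$ be non-increasing in both cylindrical coordinates. This covers discs of any thickness, with or without a bulge. The kernel $K_t$ is a product of planar and vertical Gaussians, and convolution with it preserves both monotonicities. At each point, all the $\mathbf v_t$ therefore lie in one quadrant of the meridional plane. It follows that

$$\mathbf g_t\cdot\mathbf v_t\ge0,\qquad |\mathbf g_t|\le s_t\le\sqrt2\,|\mathbf g_t| .\tag{15}$$

It remains to show that $b$ varies slowly. Put $\zeta=\sqrt{s/a_0}=2p$, and let a dot denote $d/d\zeta$. Then

$$b=1+\frac{d}{d\zeta}\frac{\zeta}{e^\zeta-1},\qquad b(0)=\frac12,\qquad \dot b=\frac{p\cosh p-\sinh p}{2\sinh^3p}>0 .$$

The numerator and denominator of $\dot b$ vanish at zero, and the ratio of their derivatives is the decreasing function $p/(3\sinh2p)$. Hence $\dot b$ decreases, and $b\ge\frac12+\zeta\dot b$. From $p\coth p-1\le p^2/3$ and $\sinh^2p\ge p^2+p^4/3$ we get

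$$\zeta\dot b\le\frac{p}{3+p^2}\le\frac1{2\sqrt3},\qquad\text{so that}\qquad \frac{\zeta\dot b}{b}\le\frac1{1+\sqrt3}.$$

By Eq. (15), the values of $\zeta$ in the two theories differ by at most a factor $2^{1/4}$. We conclude that

$$1\le\frac{\mathcal V}{\mathcal V_Q}\le2^{1/[4(1+\sqrt3)]}<1.066 .\tag{16}$$

*For every such galaxy, at any surface density, the mass-weighted root-mean-square speed in the minimal model is within 3.3% of the QUMOND value.*

## 4. A small system in the field of its galaxy

Let a subsystem of density $\sigma$ sit at the origin, inside a smooth host $\rho^e$. Denote by $s_e>0$ and $\mathbf h_e$ the values of $s_t$ and $\mathbf h_t$ for the host alone, at $x=0$ and $t=0$. In the minimal model $\mathbf h_e$ is the Newtonian external field.

If the subsystem is small, the host contributes at large $t$ and the subsystem at small $t$. The path should then approach the host's path at the origin *followed by* the subsystem's path. On the second part of this concatenated path,

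$$\bar{\mathbf v}_t=\mathbf v^\sigma_t,\qquad \bar s_t=s_e+s^\sigma_t,\qquad \bar{\mathbf h}_t=\mathbf h_e+\int_t^\infty\omega(\bar s_\tau)\,\mathbf v_\tau^\sigma\,d\tau .\tag{17}$$

Let $\bar{\mathbf P}_t$ and $\bar\Phi$ be given by Eqs. (7), (8) and (11). In $\bar\Phi$ we also subtract the term linear in $y$ for $t>1$. This makes the integral converge and does not affect internal motions.

To prove that this is the correct limit, define

$$D(x)=\int_0^\infty|\mathbf v^e_t(x)-\mathbf v^e_t(0)|\,dt,\qquad B=\sup_t|\mathbf v^e_t(0)| .\tag{18}$$

For a smooth host, $B$ is finite and $D(x)\le C\min(|x|,1)$.

The quantities (8) are unchanged if the path beyond $t$ is reparametrized or interrupted by a pause. Choose $t_*\ge t$ and insert a pause in the true path at $t_*$. During the pause, let the concatenated path run through the part $\tau>t_*$ of the subsystem and the part $\tau<t_*$ of the host. The $L^1$ distance between the two paths is then at most

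$$\eta=D(x)+2\int_0^{t_*}|\mathbf v^e_\tau(0)|\,d\tau+2s^\sigma_{t_*}(x).\tag{19}$$

We use Eq. (10) with $s_*=s_e$, and the inequality $|\hat{\mathbf a}-\hat{\mathbf b}|\le2|\mathbf a-\mathbf b|/|\mathbf b|$ for the tangents. This gives

$$|\mathbf P_t-\bar{\mathbf P}_t|\le\frac{C\eta}{1+s^\sigma_t}+2|\bar J_t|\min\left\{1,\frac{|\mathbf v_t^e(x)|}{|\mathbf v_t^\sigma(x)|}\right\}.\tag{20}$$

Now shrink the subsystem at fixed internal accelerations, $\sigma_\epsilon(x)=\epsilon^{-1}\sigma(x/\epsilon)$. This is the *uniform-field limit*, in which Eq. (2) is derived. At the point $\epsilon x$ and scale $\epsilon^2t$, the choice $t_*=\epsilon$ gives $\eta=O(\epsilon)$. The last ratio in Eq. (20) is $O(\epsilon^2)$ for almost every $(x,t)$. Hence the rescaled $\mathbf P_t$ converges boundedly and almost everywhere to $\bar{\mathbf P}_t$.

For any test function $\varphi$, the norm $\|\partial^3K_t*\varphi\|_{L^1}\le C\min(1,t^{-3/2})$ is integrable in $t$. By dominated convergence, the second derivatives of $\epsilon^{-1}\Phi(\epsilon y)$ converge to those of $\bar\Phi$ as distributions. The internal dynamics is thus governed by $\bar\Phi$.

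The direction of the external field enters Eq. (17) only through $\mathbf h_e$. The nonlinear functions $\chi$ and $\omega$ depend on $\bar s_t$, which does not contain that direction, and Eq. (8) is affine in $\mathbf h$. Therefore, *for every subsystem*,

$$\bar\Phi=\Phi_0+\mathbf h_e\cdot\boldsymbol\Phi_1,\tag{21}$$

*where $\Phi_0$ and $\boldsymbol\Phi_1$ depend on the host only through the number $s_e$.* This identity is exact at any strength of the external field.

### 4.1 Spherical bodies

If $\sigma$ is spherical, rotational covariance forces $\Phi_0=\Phi_0(r)$ and $\boldsymbol\Phi_1=\Phi_1(r)\,\hat{\mathbf x}$. Equation (21) then contains only a monopole and a dipole, so

$$\boxed{\,Q_\ell=0\quad\text{for all }\ell\ge2\,}\tag{22}$$

*at every radius, for every host and for every $\omega$.* No parameter has been adjusted, and the cancellation does not depend on the particular shape of $N$.

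For non-increasing $\sigma$ the remaining terms are explicit. Let $a_B$ be the Newtonian field of the body alone, and put $\bar S=s_e+a_B$. The calculation of Eq. (12), with $W-W(s_e)$ in place of $W$, gives the part of $\bar{\mathbf P}_t$ independent of $\mathbf h_e$. The rest follows by integrating $\chi'$ in Eq. (8):

$$\bar{\mathbf P}_t=\chi(\bar S)\left[W(\bar S)-W(s_e)\right]\mathbf n+\chi(\bar S)\,\mathbf h_e^\parallel+\chi(\bar s_t)\,\mathbf h_e^\perp .\tag{23}$$

Here $\parallel$ and $\perp$ refer to $\mathbf n=-\hat{\mathbf x}$. The first term is radial and independent of $t$, so the angle-averaged inward dark acceleration is

$$\langle a_{DF}\rangle=f(s_e+a_B)\left[1-\frac{W(s_e)}{W(s_e+a_B)}\right].\tag{24}$$

This reduces to Eq. (1) as $s_e\to0$ and is exponentially small for $a_B\gg a_0$. In the minimal model it equals $a_BN(s_e+a_B)$. Formulae of this kind, with internal and external accelerations added as numbers, have been used as approximations to the external field effect [16]. Here the formula is exact.

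### 4.2 Wide binaries

Suppose $s_e\ge a_0$, as is the case near the Sun. For a light companion at large separation, Eq. (24) shows that the angle-averaged Newtonian force is multiplied by

$$\gamma=1+\kappa\,\frac{f(s_e)}{W(s_e)} .\tag{25}$$

Interpolating linearly between $\omega\equiv1$ and a weight with $\kappa=0$ produces every value between $1+N(s_e)$ and 1. Equations (13) and (22) hold throughout.

For $\kappa=0$ more is true. Both $\omega$ and $\omega'$ vanish along the subsystem's path, so $\bar{\mathbf P}_t$ is linear in $\mathbf h_e$ and $\Phi_0=0$. The internal forces of any subsystem, averaged over the direction of the external field, are then Newtonian.

If in addition $\sigma(-x)=\sigma(x)$, then $\bar{\mathbf P}_t$ is even, $\bar\Phi$ is odd and the dark acceleration is even. Two identical spherical stars therefore receive the same dark acceleration. *For $\kappa=0$ their relative motion in the uniform-field limit is exactly Keplerian, at every separation and orientation.*

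### 4.3 The Solar System in a finite host

We now keep the host finite and take the subsystem to be a point mass $m$, with the planets as test bodies. We use units $a_0=r_0=Gm=1$, and $s_t^\sigma=u_t$ is given by Eq. (4).

We first expand the potential near the mass. We have $s_t\ge u_t-s^e_t$, where $s_t^e$ is bounded for $r\le1$, and $u_t\le1$ for $r\ge1$. Equation (9) therefore gives

$$|\mathbf P_t|\le C(1+u_t)^{-2}\le C\min\left(1,\ r^4+t^3/r^2\right).$$

We combine this with the Gaussian estimates $|\partial^jK_t|\le Ct^{-j/2}K_{2t}$, $K_{2t}*r^{-2}\le C/t$ and $(K_{2t}*r^4)(y)\le C(|y|^4+t^2)$. The result is

$$|\partial^jF_t(y)|\le C\,t^{-(j+1)/2}\min\left(1,\ |y|^4+t^2\right).$$

Expand $F_t$ to second order at the origin. For $t>|y|^2$ the remainder is at most $C|y|^3\min(t^{-2},1)$, which is integrable in $t$. For $t<|y|^2$, both $F_t(y)$ and its Taylor terms integrate to $O(|y|^5)$. Hence, for $|y|\le1$,

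$$\Phi(y)=\mathbf c\cdot\mathbf y+\tfrac12T_{ij}y^iy^j+O(|y|^3),\qquad T_{ij}=\int_0^\infty\partial_i\partial_jF_t(0)\,dt .\tag{26}$$

The same expansion holds for $\bar\Phi$. Its even part is $\Phi_0$, which by Eq. (24) vanishes to all orders at the origin. Thus $\bar T_{ij}=0$, and

$$|T|\le C\int d^3x\int_0^\infty|\partial^3K_t(x)|\,|\mathbf P_t(x)-\bar{\mathbf P}_t(x)|\,dt .\tag{27}$$

To estimate this integral, put $\Theta=r^{-2}(1+r^2)^{-1}$, which is integrable over space. At fixed $x$,

$$|\partial^3K_t|\le Ct^{-3}\xi(1+\xi^2)e^{-\xi^2},\qquad t^{-3}|dt|=32\,r^{-4}\xi^3\,d\xi .\tag{28}$$

Consider the first term of Eq. (20). From $(1+u_t)^{-1}\le\min(1,r^2/\mu)$ we get

$$\int_0^\infty\frac{|\partial^3K_t|}{1+u_t}\,dt\le C\Theta .$$

The choice $t_*=\max(t,B^{-1/2})$ in Eq. (19) gives $\eta\le D+C\sqrt B+2\min(Bt,s_e)$. The first two summands contribute at most $C\int(D+\sqrt B)\,\Theta\,d^3x$ to Eq. (27). For the third we integrate over $x$ first, obtaining $C\int t^{-3/2}\min(Bt,s_e)\,dt\le C\sqrt B$.

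Consider next the second term of Eq. (20). Equation (8) gives

$$|\bar J_t|\le C\int_{u_t}^{1/r^2}\frac{du}{(1+u)^2}\le C\,\frac{1-\mu(\xi)}{1+r^2},$$

and we split

$$\min\left\{1,\frac{|\mathbf v^e_t(x)|}{|\mathbf v_t^\sigma|}\right\}\le\sqrt{\frac B{|\mathbf v^\sigma_t|}}+\frac{|\mathbf v^e_t(x)-\mathbf v^e_t(0)|}{|\mathbf v^\sigma_t|}.$$

By Eqs. (4) and (28), the $t$-integral containing the square root is at most

$$C\sqrt B\,\Theta\int_0^\infty\xi^{3/2}(1+\xi^2)e^{-\xi^2/2}\,d\xi\le C\sqrt B\,\Theta .$$

For the other piece,

$$\frac{|\partial^3K_t|\,|\bar J_t|}{|\mathbf v_t^\sigma|}\le C\,\Theta\,\xi^2(1+\xi^2)(1-\mu)\le C\Theta,$$

so its $t$-integral is at most $CD\Theta$.

Collecting terms and restoring units, we find

$$|T|\le C\left[\sqrt{a_0B}+\int\frac{D(x)\,d^3x}{4\pi r^2\,(r^2+r_0^2)}\right],\tag{29}$$

where $C$ depends only on $\omega$ and $s_e/a_0$. The remainder in Eq. (26) becomes $O(a_0|y|^3/r_0^2)$.

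*The dark tidal field at the Sun is therefore controlled by the inhomogeneity of the host, and has no term of order $a_0/r_0$.* In a fixed host it grows at most as $\ln(1/m)$ when $m\to0$, whereas the quadrupole (2) grows as $m^{-1/2}$.

### 4.4 Comparison with observations

In the uniform-field approximation used to confront MOND with Cassini, our prediction is $Q_2=0$. It agrees with the measurement, with Eq. (1) and the value of $a_0$ left unchanged.

For the corrections we can give only orders of magnitude, since we have not evaluated the constants in Eqs. (26) and (29). For the Sun, $r_0\simeq0.034$ pc.

- The smooth disc has $\rho\simeq0.1\,M_\odot\,{\rm pc^{-3}}$. Taking $D\sim4\pi G\rho\,r$ out to a kiloparsec, the integral in Eq. (29) is about $6\times10^{-29}\,{\rm s^{-2}}$.
- The nearest stars, about $2M_\odot$ at 1.3 pc, give $\sqrt{a_0B}\simeq2\times10^{-28}\,{\rm s^{-2}}$ by Eq. (4).
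- At Saturn, the cubic remainder has the tidal scale $a_0|y|/r_0^2\simeq2\times10^{-28}\,{\rm s^{-2}}$.

These scales are at least a hundred times smaller than the QUMOND quadrupole, and at least ten times smaller than the uncertainty of Ref. [8].

Inverting Eq. (1) for the measured acceleration of the Sun gives a Newtonian Galactic field of about $1.3\,a_0$. For a smooth disc, Eq. (15) then puts $s_e$ between about $1.3\,a_0$ and $1.8\,a_0$. Equation (25) gives $\gamma\simeq1.35$–$1.47$ in the minimal model, and $\gamma=1$ for $\kappa=0$.

The wide-binary data are disputed. Some analyses report a MOND-like boost [17] and others find none [18]. Within AQUAL and QUMOND, Cassini excludes any appreciable boost [7]. Equations (22) and (25) show that this inference does not extend to all modified-gravity theories containing only $a_0$. In our family, wide binaries measure $\kappa$.

## 5. Conclusions

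We have extended the Bose–Einstein dark force of Ref. [3] from an isolated spherical source to arbitrary mass distributions. The extension is conservative and introduces no new dimensional constant. It reproduces the original law for spherical non-increasing densities, and in a uniform external field it produces no multipole beyond the dipole around a spherical body. The quadrupole excluded by Cassini is thus not a necessary consequence of that law, and removing it requires neither a screening length nor modified inertia.

The reason is that the occupation number depends on an arc length. The arc lengths of a galaxy and of a small body within it add as numbers, so the direction of the galactic field can enter only linearly.

Several limitations remain. The functional (6) is a postulate, and we have not supplied a microscopic theory of the excitations or of the value of $a_0$. The theory is nonrelativistic and spatially nonlocal, so it does not yet address lensing or cosmology.

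For discs, Eq. (16) controls a mass-weighted speed and not the rotation curve at each radius. It is proved for the minimal model, and carries over to other weights only for galaxies whose paths stay in the range where $\omega=1$. A fit to observed rotation curves requires a numerical evaluation of Eq. (11), particularly for bright discs if $\kappa$ is small. The same evaluation would fix the size of the residual Solar System terms and of the dipolar force from Eq. (23), which could be sought in unequal-mass binaries and distant comets.
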